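\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\bF{\boldsymbol{F}}
\def\bG{\boldsymbol{G}}
\def\bH{\boldsymbol{H}}
\def\bZ{\boldsymbol{Z}}
\def\bbf{\boldsymbol{f}}
\def\bg{\boldsymbol{g}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bx{\boldsymbol{x}}
\def\bz{\boldsymbol{z}}
\def\bdelta{\boldsymbol{\delta}}
\def\btau{\boldsymbol{\tau}}
\def\ee{\mathrm e}
\def\dd{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\proof}{{\bf Proof~~}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\setlength\parindent{0pt}
\setlength\parskip{3pt}

\begin{center}
{\Large\bf A short proof of global existence\\[0.15cm] for viscoelastic flows with an integral constitutive law}
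\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Chupin's theorem on the global existence and uniqueness of strong solutions for two-dimensional periodic viscoelastic flows with a bounded strain measure, such as those of the PSM and Wagner models. The stress is obtained by Banach's fixed point theorem directly on an arbitrary time interval, and the inertial term is controlled by one vorticity estimate. We use neither a local theory for the coupled system nor the regularity theorem of Constantin and Seregin. The memory function need not be monotone.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the result}

We consider an incompressible fluid on the torus $\T^2$ whose extra-stress is an average over its past deformations:
\begin{equation}\label{law}
\btau(t,\bx)=\int_{-\infty}^t m(t-\sigma)\,\mathcal S\big(\bF(\sigma,t,\bx)\big)\dd\sigma .
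\end{equation}
Chupin~\cite{Ch14} proved that the Navier--Stokes equations coupled with~\eqref{law} have a unique global strong solution, for data of any size, when $|\mathcal S(\bF)|$ and $|\bF||\mathcal S'(\bF)|$ are bounded. His proof calls on two substantial theorems established elsewhere. The first is the local well-posedness of the coupled system~\cite{Ch13}. The second, due to Constantin and Seregin~\cite{CS1}, bounds the velocity away from the initial time when the force is the divergence of a rough tensor. It rests on a local iteration of De Giorgi type.

The proof below needs neither of them, for the following reasons.
\begin{itemize}
\item[--] Once the Stokes flow driven by $\btau$ is subtracted from the velocity, the vorticity of the remainder satisfies a linear Gronwall inequality in $L^q$. This bounds both $\bu$ and $\bu\cdot\nabla\bu$, from $t=0$ on, independently of $\nabla\btau$.
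\item[--] For large $K$, the two conditions
\[
|\btau|\le\mathcal S_\infty,\qquad \|\nabla\btau(t)\|_{L^q}\le K^{\ee^{Kt}}
\]
are preserved on all of $[0,T]$ when one goes from the stress to the velocity, then to the deformation, and back to the stress. This map is a contraction in a weighted $L^2$ norm. Existence, uniqueness and the bounds are thus obtained together.
\end{itemize}
Apart from the Sobolev and Calder\'on--Zygmund inequalities, the only analytic results we import concern the linear heat equation.

\subsection{Earlier results on integral models}

The early theory, which concerns short times or small data, is presented by Renardy, Hrusa and Nohel~\cite{RHN}. Results of the same kind for a wide class of laws~\eqref{law} are in~\cite{Ch13}. After the large data theorem of~\cite{Ch14}, Chupin obtained global results for the Doi--Edwards model~\cite{Ch15} and for some differential models~\cite{Ch18}.

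We keep the central idea of~\cite{Ch14}, which is to estimate the quotient $\nabla\bF/|\bF|$. We do so for each past time separately. There is then no need to follow the determinant, to integrate by parts against a decreasing memory, or to study a second order differential inequality.

\subsection{Related global results and methods}

\paragraph{Models with a bounded stress}
For the Smoluchowski equation coupled with the Navier--Stokes equations, global regularity was proved by Constantin and Masmoudi~\cite{CM} using estimates with loss of regularity. Lei and Wang~\cite{LW} gave a simpler Littlewood--Paley argument. The quantitative proof of Constantin and Seregin~\cite{CS2} is the closest to~\cite{Ch14}. From these last two papers we take the splitting of the Duhamel integral which gives a logarithmic bound of Beale--Kato--Majda type.

\paragraph{Removing the Stokes flow}
This is a familiar way of handling rough forces, in stochastic problems~\cite{DD} as well as deterministic ones~\cite{FW}. The $L^q$ vorticity estimate is also classical. In~\cite[Section~4]{CS2} it is applied to the full vorticity, and the resulting bound involves $\nabla\btau$. Applying it to the remainder removes this dependence.

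\paragraph{Fixed points}
Proving bounds in a strong norm and contraction in a weak one is standard for hyperbolic systems~\cite{Majda}, and the exponential weight goes back to Bielecki~\cite{Bie}. Our $L^2$ estimate of differences is of the kind used for uniqueness in~\cite{Ch18}.

\subsection{Outline}

Sections~\ref{s:model} and~\ref{s:frame} contain the equations, the linear estimates and the assumptions. The theorem is stated in Section~\ref{s:result}. Section~\ref{s:vel} treats the velocity for a given stress, and Section~\ref{s:stress} the stress for a given velocity. The two are combined in Section~\ref{s:end}.

\section{Governing equations}\label{s:model}

The velocity $\bu$ and the pressure $p$, normalized to have zero mean, satisfy
\begin{equation}\label{NS}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p-\eta\Delta\bu=\Div\btau,\qquad \Div\bu=0,\qquad \bu|_{t=0}=\bu_0,
\end{equation}
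with a viscosity $\eta>0$. In terms of the age $s=t-\sigma>0$, the deformation $\bG(s,t,\bx)=\bF(t-s,t,\bx)$ and the stress are given by
\begin{gather}
\partial_s\bG+\partial_t\bG+\bu\cdot\nabla\bG=\bG\cdot\nabla\bu,\qquad \bG|_{t=0}=\bG_0,\qquad \bG|_{s=0}=\bdelta,\label{G}\\
\btau(t,\bx)=\int_0^\infty m(s)\,\mathcal S\big(\bG(s,t,\bx)\big)\dd s,\label{tau}
\end{gather}
where $\bdelta$ is the identity matrix. Problem~\eqref{G} is a family of uncoupled problems indexed by $\sigma$. With $\sigma_+=\max(\sigma,0)$, the tensor $\bF_\sigma(t)=\bG(t-\sigma,t,\cdot)$ solves, for $t\ge\sigma_+$,
\begin{equation}\label{F}
\partial_t\bF_\sigma+\bu\cdot\nabla\bF_\sigma=\bF_\sigma\cdot\nabla\bu,\qquad
\bF_\sigma(\sigma_+)=\begin{cases}\bdelta&\text{if }\sigma\ge0,\\ \bG_0(-\sigma)&\text{if }\sigma<0.\end{cases}
\end{equation}
The equations are understood in the sense of distributions. All our velocities are Lipschitz in $\bx$, so~\eqref{F} is equivalent to a linear ordinary differential equation along each trajectory of $\bu$.

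\section{Mathematical framework and assumptions}\label{s:frame}

\subsection{Tensors and functional spaces}

We write $(\nabla\bu)_{jk}=\partial_ju_k$ and $\curl\bu=\partial_1u_2-\partial_2u_1$. Tensors of every order carry the Frobenius norm $|\cdot|$, so the norm of a contracted product is at most the product of the norms.

We fix $T>0$ and real exponents $q,r\in(2,\infty)$ with
\begin{equation}\label{qr}
\frac1q+\frac1r<\frac12 .
\end{equation}
The norm of $L^\ell(\T^2)$ is $\|\cdot\|_\ell$, and $L^a_tX$ stands for $L^a(0,t;X(\T^2))$. The space $D^r_q$ consists of the divergence-free fields for which
\[
\|\bu_0\|_{D^r_q}=\|\bu_0\|_q+\Big(\int_0^\infty\|\Delta\ee^{t\Delta}\bu_0\|_q^r\dd t\Big)^{1/r}<\infty .
\]
It is the divergence-free part of the Besov space $B^{2-2/r}_{q,r}$, which embeds in $\mathcal C^1$ by~\eqref{qr}. Hence
\begin{equation}\label{free}
\|\ee^{\eta t\Delta}\bu_0\|_{L^\infty_TW^{1,\infty}}+\|\nabla^2\ee^{\eta t\Delta}\bu_0\|_{L^r_TL^q}\le C\|\bu_0\|_{D^r_q}.
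\end{equation}
For a divergence-free field $\bv$ with zero mean, the Calder\'on--Zygmund and Sobolev inequalities give
\begin{equation}\label{BS}
\|\bv\|_\infty+\|\nabla\bv\|_q\le C\|\curl\bv\|_q .
\end{equation}

\subsection{Linear estimates}

Let $\mathfrak P$ be the Leray projector. For $0<t\le T$ and $k=1,2$ we have the usual smoothing estimates
\begin{equation}\label{kernel}
\|\nabla^k\ee^{\eta t\Delta}\mathfrak P\bg\|_\infty\le Ct^{-k/2}\|\bg\|_\infty,\qquad
\|\nabla\ee^{\eta t\Delta}\mathfrak P\bg\|_\infty\le Ct^{-\frac12-\frac1q}\|\bg\|_q .
\end{equation}
Both reduce to heat kernel bounds. For the second, $\mathfrak P$ is bounded on $L^q$. For the first, one writes $\ee^{t\Delta}\mathfrak P=\ee^{t\Delta}+\int_t^\infty\nabla\Div\ee^{\theta\Delta}\dd\theta$.

The Stokes flow with force $\bg$ and zero initial value is
\[
\mathfrak T\bg(t)=\int_0^t\ee^{\eta\theta\Delta}\mathfrak P\bg(t-\theta)\dd\theta .
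\]
Uniformly in $t\le T$, it satisfies
\begin{equation}\label{MR}
\|\partial_t\mathfrak T\bg\|_{L^r_tL^q}+\|\nabla^2\mathfrak T\bg\|_{L^r_tL^q}+\|\nabla\mathfrak T\bg\|_{L^\infty_tL^\infty}\le C\|\bg\|_{L^r_tL^q}.
\end{equation}
The bound on the first two terms is the maximal regularity of the heat equation~\cite{HP,Lem}. The bound on the third follows from~\eqref{kernel}, H\"older's inequality and~\eqref{qr}. Since $\mathfrak T$ commutes with spatial derivatives, \eqref{kernel} and~\eqref{MR} also give
\begin{equation}\label{divform}
\|\mathfrak T\Div\bbf\|_{L^\infty_tL^\infty}\le C\sqrt t\,\|\bbf\|_{L^\infty_tL^\infty},\qquad
\|\nabla\mathfrak T\Div\bbf\|_{L^r_tL^q}\le C\|\bbf\|_{L^r_tL^q}.
\end{equation}

\subsection{Assumptions}

\begin{enumerate}
\item[(H1)] The memory $m$ is measurable and nonnegative, and $\int_0^\infty m(s)\dd s=1$.
\item[(H2)] The map $\mathcal S:\R^{2\times2}\to\R^{2\times2}$ is $\mathcal C^1$, and there are constants $\mathcal S_\infty$, $\mathcal S'_\infty$ such that $|\mathcal S(\bG)|\le\mathcal S_\infty$ and $|\bG||\mathcal S'(\bG)|\le\mathcal S'_\infty$ for all $\bG$.
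\end{enumerate}

\section{Main result}\label{s:result}

\begin{theorem}\label{main}
Assume \eqref{qr}, (H1) and (H2). Let $\bu_0\in D^r_q$ and $\bG_0\in L^\infty(\R^+;W^{1,q}(\T^2))$, with $\det\bG_0\ge\mu>0$. For every $T>0$, problem \eqref{NS}--\eqref{tau} has exactly one solution $(\bu,p,\btau,\bG)$ on $[0,T]$ with $\nabla\bu\in L^\infty_TL^\infty$ and $\nabla^2\bu\in L^r_TL^q$. It satisfies
\begin{gather}
\|\nabla^2\bu\|_{L^r_TL^q}+\|\nabla\bu\|_{L^\infty_TL^\infty}+\|\nabla\btau\|_{L^\infty_TL^q}+\|\btau\|_{L^\infty_TL^\infty}\le C,\label{bound1}\\
\Big\|\frac{\nabla\bG}{|\bG|}(s,t)\Big\|_q\le C\qquad\text{for almost all }(s,t)\in\R^+\times(0,T).\label{bound2}
\end{gather}
The constant $C$ depends only on $q$, $r$, $\eta$, $\mu$, $\mathcal S_\infty$, $\mathcal S'_\infty$, $T$ and the norms of the data, and stays bounded when $T$ does.
\end{theorem}

\begin{remark}\rm
This contains Theorem~4.1 of~\cite{Ch14}. The two estimates stated there which do not appear above are
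\[
\|\nabla\btau\|_{L^r_TL^q}\le C,\qquad \int_0^T\!\!\int_0^\infty m(s)\Big\|\frac{\nabla\bG}{|\bG|}(s,t)\Big\|_q^r\dd s\dd t\le C,
\]
and they follow from \eqref{bound1}--\eqref{bound2} by integration. That theorem also assumes that $q$ and $r$ are integers, that $m$ is positive and decreasing, and that $\bG_0\in W^{1,\infty}(\R^+;L^q)$. These conditions are not needed here. By uniqueness, the solutions for different $T$ define one solution for all $t\ge0$.
\end{remark}

From now on, $C$ denotes constants with the dependence described in the theorem. In particular, they do not depend on the function $\Lambda$ or on the number $K$ introduced below.

\paragraph{Sketch of the proof}
Given a stress $\btau$, we solve~\eqref{NS} for $\bu$, then~\eqref{G} for $\bG$, and we call $\Phi(\btau)$ the right-hand side of~\eqref{tau}. If $\btau$ is bounded and $\nabla\btau$ has size $\Lambda$, then $\nabla\bu$ has size $\ln\Lambda$ and $\nabla^2\bu$ has size $\Lambda$. The quotient $\nabla\bG/|\bG|$, which controls $\nabla\Phi(\btau)$, is amplified by the former and forced by the latter. It therefore stays below a solution of $\Lambda'=K\Lambda\ln\Lambda$ when $K$ is large.

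\section{Estimates for the velocity and its gradient}\label{s:vel}

In this section $\btau$ is a given tensor field such that
\begin{equation}\label{adm}
|\btau|\le\mathcal S_\infty\quad\text{and}\quad\|\nabla\btau(t)\|_q\le\Lambda(t)\quad\text{almost everywhere},
\end{equation}
where $\Lambda:[0,T]\to[\ee,\infty)$ is nondecreasing. We first bound the inertial term independently of $\Lambda$.

\begin{lemma}\label{inertia}
Problem~\eqref{NS} has a unique bounded solution on $[0,T]$, and
\[
\|\bu\|_{L^\infty_TL^\infty}+\|\bu\cdot\nabla\bu\|_{L^r_TL^q}\le C .
\]
\end{lemma}

\proof
For bounded $\bu$, problem~\eqref{NS} is equivalent to
\begin{equation}\label{split}
\bu=\bz+\bv,\qquad \bz=\ee^{\eta t\Delta}\bu_0+\mathfrak T\Div\btau,\qquad \bv=-\mathfrak T\Div(\bu\otimes\bu).
\end{equation}
By the first inequality of~\eqref{divform}, Picard iteration in $L^\infty$ gives a unique solution for a time which depends only on $\eta$, $\mathcal S_\infty$ and the maximum of the initial velocity. The solution thus continues as long as it stays bounded. It suffices to prove the estimate, with a uniform constant, on any interval $[0,t]$ where $\bu$ is bounded.

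By~\eqref{free} and~\eqref{divform}, the Stokes flow satisfies
\begin{equation}\label{z}
\|\bz\|_{L^\infty_TL^\infty}+\|\nabla\bz\|_{L^r_TL^q}\le C .
\end{equation}
By~\eqref{divform} we also have $\nabla\bv\in L^r_tL^q$, so $\Div(\bu\otimes\bu)=\bu\cdot\nabla\bu\in L^r_tL^q$. Then~\eqref{MR} shows that $\nabla\bv$ is bounded and that $\partial_t\bv,\nabla^2\bv\in L^r_tL^q$. This regularity justifies the computation that follows.

In two dimensions $\curl(\bu\cdot\nabla\bu)=\bu\cdot\nabla\curl\bu$. Hence $\omega=\curl\bv$ solves
\[
\partial_t\omega+\bu\cdot\nabla\omega-\eta\Delta\omega=-\Div(\bu\curl\bz),\qquad\omega|_{t=0}=0 .
\]
We test with $|\omega|^{q-2}\omega$. The transport term disappears, and the inequalities of Young and H\"older give
\begin{align*}
\frac1q\frac{\mathrm d}{\mathrm dt}\|\omega\|_q^q
&=(q-1)\int_{\T^2}|\omega|^{q-2}\big((\curl\bz)\,\bu\cdot\nabla\omega-\eta|\nabla\omega|^2\big)\\
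&\le\frac{q-1}{4\eta}\,\|\curl\bz\|_q^2\,\|\bu\|_\infty^2\,\|\omega\|_q^{q-2}.
\end{align*}
The field $\bv$ is divergence-free with zero mean, so $\|\bu\|_\infty\le C(1+\|\omega\|_q)$ by~\eqref{BS} and~\eqref{z}. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|\omega\|_q^q\le C\|\nabla\bz\|_q^2\,\big(1+\|\omega\|_q^q\big).
\]
Since $r>2$, Gronwall's lemma and~\eqref{z} yield $\|\omega\|_q\le C$. By~\eqref{BS} and~\eqref{z} again, $\|\bu\|_{L^\infty_tL^\infty}+\|\nabla\bu\|_{L^r_tL^q}\le C$, and the lemma follows.
\cqfd

\begin{proposition}\label{velocity}
For all $t\in[0,T]$,
\[
\|\nabla\bu(t)\|_\infty\le C\ln\Lambda(t),\qquad
\|\nabla^2\bu\|_{L^r_tL^q}\le C+C\|\Lambda\|_{L^r(0,t)} .
\]
\end{proposition}

\proof
By \eqref{free}, \eqref{MR} and Lemma~\ref{inertia}, the terms $\ee^{\eta t\Delta}\bu_0$ and $\bv$ in~\eqref{split} contribute at most $C$ to each left-hand side. For the remaining term $\mathfrak T\Div\btau$, the second estimate is~\eqref{MR}. For the first, let $\alpha=\frac12-\frac1q>0$. The two bounds~\eqref{kernel} give
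\[
\|\nabla\mathfrak T\Div\btau(t)\|_\infty\le C\int_0^t\min\big\{\theta^{-1},\,\theta^{\alpha-1}\Lambda(t)\big\}\dd\theta\le C\ln\Lambda(t),
\]
where we have cut the integral at $\theta=\Lambda(t)^{-1/\alpha}$ and used $\ln\Lambda\ge1$.
\cqfd

\section{Control of the deformation and of the stress}\label{s:stress}

In this section $\bu\in L^\infty_TW^{1,\infty}\cap L^r_TW^{2,q}$ is a given divergence-free field. Let $y$ be the continuous solution of the scalar linear equation
\begin{equation}\label{y}
y(t)=y_0+\int_0^t\big(3\|\nabla\bu\|_\infty\,y+\|\nabla^2\bu\|_q\big)\dd\theta,\qquad
y_0=\frac{\|\nabla\bG_0\|_{L^\infty(\R^+;L^q)}}{\sqrt{2\mu}} .
\end{equation}

\begin{lemma}\label{deformation}
Problem~\eqref{G} has a unique solution. It does not vanish, and for almost all $(s,t)$,
\begin{equation}\label{quot}
\|\bG(s,t)\|_\infty\le C\exp\|\nabla\bu\|_{L^1_TL^\infty},\qquad
\Big\|\frac{\nabla\bG}{|\bG|}(s,t)\Big\|_q\le y(t).
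\end{equation}
The stress $\widetilde\btau=\int_0^\infty m\,\mathcal S(\bG)\dd s$ satisfies $|\widetilde\btau|\le\mathcal S_\infty$ and $\|\nabla\widetilde\btau(t)\|_q\le\mathcal S'_\infty\,y(t)$.
\end{lemma}

\proof
Fix $\sigma$, outside a null set, and write $\bF=\bF_\sigma$ and $\mathcal D=\partial_t+\bu\cdot\nabla$. The equation $\mathcal D\bF=\bF\cdot\nabla\bu$ determines $\bF$ along the trajectories. Since $|\mathcal D\bF|\le|\nabla\bu||\bF|$, the norm $|\bF|$ increases or decreases along them by a factor of at most $\exp\|\nabla\bu\|_{L^1_TL^\infty}$. Moreover $2\mu\le2\det\bG_0\le|\bG_0|^2\le C$. This proves the first bound, and shows that $\bF$ stays away from zero. It also shows that $\bZ=\nabla\bF/|\bF|$ satisfies $\|\bZ(\sigma_+)\|_q\le y_0\le y(\sigma_+)$.

Suppose first that $\bu$ and $\bF(\sigma_+)$ are smooth in $\bx$. Then
\[
\mathcal D\,\partial_i\bF=\partial_i\bF\cdot\nabla\bu-\partial_i\bu\cdot\nabla\bF+\bF\cdot\nabla\partial_i\bu ,
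\]
so that
\[
|\mathcal D\bZ|\le\frac{|\mathcal D\nabla\bF|}{|\bF|}+|\bZ|\frac{|\mathcal D\bF|}{|\bF|}\le3|\nabla\bu||\bZ|+|\nabla^2\bu| .
\]
We integrate along the flow, which preserves area, and take the $L^q$ norm:
\[
\|\bZ(t)\|_q\le\|\bZ(\sigma_+)\|_q+\int_{\sigma_+}^t\big(3\|\nabla\bu\|_\infty\|\bZ\|_q+\|\nabla^2\bu\|_q\big)\dd\theta .
\]
Comparison with~\eqref{y} gives $\|\bZ(t)\|_q\le y(t)$.

In general, mollify $\bu$ and $\bF(\sigma_+)$ in $\bx$. The norms of $\bu$ in~\eqref{y} do not increase. Since $W^{1,q}\subset\mathcal C^0$, the initial values converge uniformly, the initial quotients converge in $L^q$, and the velocities converge in $L^1_T\mathcal C^1$. The solutions of the ordinary differential equations thus converge uniformly to $\bF$. Their gradients are bounded in $L^q$ and converge weakly, so the estimate passes to the limit.

Finally, (H2) gives $|\mathcal S(\bG)|\le\mathcal S_\infty$ and $|\nabla(\mathcal S(\bG))|\le\mathcal S'_\infty|\nabla\bG|/|\bG|$. Averaging against $m$ gives the bounds on $\widetilde\btau$.
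\cqfd

\section{Conclusion: proof of Theorem~\ref{main}}\label{s:end}

For $K\ge\ee$, let $\mathcal B_K$ be the set of tensor fields which satisfy~\eqref{adm} with
\[
\Lambda(t)=K^{\ee^{Kt}} .
\]
This set contains $0$ and increases with $K$. It is closed in $L^2_TL^2$, by weak lower semicontinuity of the $L^q$ norm. For $\btau\in\mathcal B_K$, Section~\ref{s:vel} provides a velocity $\bu$, and Section~\ref{s:stress} then provides $y$, $\bG$ and a new stress $\Phi(\btau)=\widetilde\btau$.

\begin{proposition}\label{invariant}
There is $K_0$, with the same dependence as the constants $C$, such that for $K\ge K_0$ and $\btau\in\mathcal B_K$ we have $y\le\Lambda$ and $\Phi(\btau)\in\mathcal B_K$.
\end{proposition}

\proof
Inserting Proposition~\ref{velocity} into~\eqref{y} gives
\begin{equation}\label{loop}
y(t)\le C+C\int_0^ty\ln\Lambda\dd\theta+C\|\Lambda\|_{L^r(0,t)} .
\end{equation}
We have $\Lambda\ge K$, $\ln\Lambda\ge1$ and $\Lambda'=K\Lambda\ln\Lambda$. Hence
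\[
\int_0^t\Lambda\ln\Lambda\dd\theta\le\frac{\Lambda(t)}K,\qquad
\int_0^t\Lambda^r\dd\theta\le\Lambda(t)^{r-1}\int_0^t\Lambda\ln\Lambda\dd\theta\le\frac{\Lambda(t)^r}K .
\]
Let $\kappa=\max_{[0,T]}y/\Lambda$. Dividing~\eqref{loop} by $\Lambda(t)$, we find
\[
\kappa\le\frac CK+\frac CK\,\kappa+\frac C{K^{1/r}} .
\]
Thus $(1+\mathcal S'_\infty)\kappa\le1$ when $K$ is large enough, and Lemma~\ref{deformation} gives the result.
\cqfd

\begin{proposition}\label{contraction}
For each $K\ge K_0$, the map $\Phi$ has exactly one fixed point in $\mathcal B_K$.
\end{proposition}

\proof
Take $\btau_1,\btau_2\in\mathcal B_K$, with velocities $\bu_i$ and deformations $\bG_i$. We denote by $M$ constants which may also depend on $K$ and $\mathcal S$, but not on $\btau_1,\btau_2$. The preceding results give $\|\nabla\bu_i\|_\infty+\|\bG_i\|_\infty+\|\nabla\bG_i\|_q\le M$.

The energy estimate for $\bw=\bu_1-\bu_2$ is
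\[
\frac{\mathrm d}{\mathrm dt}\|\bw\|_2^2+\eta\|\nabla\bw\|_2^2\le2\|\nabla\bu_1\|_\infty\|\bw\|_2^2+\frac1\eta\|\btau_1-\btau_2\|_2^2 .
\]
As $\bw(0)=0$, it gives $\|\bw\|_{L^2_tH^1}\le M\|\btau_1-\btau_2\|_{L^2_tL^2}$.

For fixed $\sigma$, the difference $\bH=\bF_1-\bF_2$ of the two solutions of~\eqref{F} vanishes at time $\sigma_+$ and satisfies
\[
\partial_t\bH+\bu_2\cdot\nabla\bH-\bH\cdot\nabla\bu_2=\bF_1\cdot\nabla\bw-\bw\cdot\nabla\bF_1 .
\]
The $L^2$ norm of the right-hand side is at most
\[
\|\bF_1\|_\infty\|\nabla\bw\|_2+\|\bw\|_{\frac{2q}{q-2}}\|\nabla\bF_1\|_q\le M\|\bw\|_{H^1}.
\]
Integration along the flow of $\bu_2$ gives $\|\bH(t)\|_2\le M\|\bw\|_{L^2_tH^1}$, uniformly in $\sigma$. Since $\mathcal S$ is Lipschitz on bounded sets, averaging against $m$ yields
\[
\|\Phi(\btau_1)(t)-\Phi(\btau_2)(t)\|_2^2\le M\int_0^t\|\btau_1-\btau_2\|_2^2\dd\theta .
\]
With this last value of $M$, multiply by $\ee^{-4Mt}$ and integrate over $(0,T)$. We see that $\Phi$ has Lipschitz constant at most $\frac12$ for the norm $\big(\int_0^T\ee^{-4Mt}\|\btau(t)\|_2^2\dd t\big)^{1/2}$. The set $\mathcal B_K$ is complete for this norm, so Banach's theorem applies.
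\cqfd

\paragraph{Existence and bounds}
Let $\btau$ be the fixed point for $K=K_0$. Together with its velocity, its deformation and the pressure $p=\Delta^{-1}\Div\Div(\btau-\bu\otimes\bu)$, it solves \eqref{NS}--\eqref{tau}. For this value of $K$ we have $\Lambda(T)\le C$. Then~\eqref{bound1} follows from~\eqref{adm} and Proposition~\ref{velocity}, and~\eqref{bound2} follows from~\eqref{quot} and $y\le\Lambda$.

\paragraph{Uniqueness}
Consider any solution with $\nabla\bu\in L^\infty_TL^\infty$ and $\nabla^2\bu\in L^r_TL^q$. The mean of $\bu$ is conserved, so $\bu$ is bounded. Lemma~\ref{deformation} shows that $|\btau|\le\mathcal S_\infty$ and $\nabla\btau\in L^\infty_TL^q$. Hence $\btau\in\mathcal B_K$ for some $K\ge K_0$, and $\Phi(\btau)=\btau$ by the uniqueness statements in Lemmas~\ref{inertia} and~\ref{deformation}. Since $\mathcal B_{K_0}\subset\mathcal B_K$, Proposition~\ref{contraction} shows that $\btau$ is the stress constructed above. It determines $\bu$, $p$ and $\bG$, and the theorem is proved.
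\cqfd

\begin{remark}\rm
The time regularity of the local solutions used in~\cite{Ch14} can be read off the equations. First, $\partial_t\bu\in L^r_TL^q$ by~\eqref{NS}, and $\partial_t\bF_\sigma$ is uniformly bounded in $L^q$ by~\eqref{F}. Suppose moreover that $\bG_0\in W^{1,\infty}(\R^+;L^q)$ and that the data are compatible, that is, $\bG_0|_{s=0}=\bdelta$. For $\sigma<\sigma'$, the difference $\bF_\sigma-\bF_{\sigma'}$ is then $O(\sigma'-\sigma)$ in $L^q$ at time $\sigma'_+$. It remains so, because it solves the linear equation in~\eqref{F}. Thus $\partial_s\bG$, $\partial_t\bG$ and $\partial_t\btau$ are uniformly bounded in $L^q$.
\end{remark}

\end{document}
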